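# The adiabatic and Higson–Roe sequences agree for proper groupoid actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zenobi identified the Higson–Roe sequence of a free, proper, cocompact action of a discrete group on a manifold with the exact sequence of an adiabatic groupoid. We prove this identification for proper actions of locally compact Hausdorff groupoids on families of manifolds, with coefficients. We assume neither discreteness, freeness, cocompactness nor bounded geometry. In particular, the adiabatic sequence of every Hausdorff Lie groupoid with compact base is a Higson–Roe sequence. The proof includes Paschke duality for groupoids that need not be étale.

## 1. Introduction

### 1.1 Known results

Let a discrete group $\Gamma$ act freely, properly, cocompactly and isometrically on a Riemannian manifold $Z$. Zenobi [Z] proved that the analytic surgery sequence of Higson and Roe [HR] is isomorphic to the adiabatic sequence of the Lie groupoid $Z\times_\Gamma Z$. He also treated coverings of stratified spaces.

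Benameur and Roy constructed Higson–Roe sequences for étale groupoids [BR1, BR2]. They observed that the comparison extends to transformation groupoids of torsion-free groups. In the introductions of these two papers they asked for a comparison for Lie groupoids in general, and in the presence of torsion. Debord and Skandalis, after citing Zenobi's theorem, asked how far the parallel between groupoid algebras and Roe algebras extends [DS2, §5.1].

Paschke duality is known for discrete groups and their transformation groupoids [BR2, BR3, BEL]. Guo [G] and Mao [M] have recently studied it for cocompact actions of étale groupoids. Poincaré duality in groupoid-equivariant $KK$-theory is due to Emerson and Meyer [EM], following Kasparov [K].

### 1.2 The two sequences

Spaces and groupoids are second countable, locally compact and Hausdorff. We fix:

- a groupoid $\mathcal G\rightrightarrows X$ with a left Haar system $\lambda$;
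- a proper $\mathcal G$-space $Z$ with surjective anchor $p:Z\to X$, carrying a continuous invariant system of Radon measures of full support on its fibres;
- a separable $\mathcal G$-C\*-algebra $B$.

Tensor products of two objects over $X$ are taken over $X$. The measures define Hilbert $C_0(X)$-modules $L^2Z$ and $L^2\mathcal G$.

**The Higson–Roe sequence.** A *module* is a countably generated $\mathcal G$-Hilbert $B$-module $E$ with a nondegenerate, equivariant, $C_0(X)$-linear representation of $C_0(Z)$. The standard module is
$$E_B=L^2Z\otimes\mathcal H\otimes B,\qquad \mathcal H=L^2\mathcal G\otimes\ell^2 .$$
An operator $T$ is *pseudolocal* if $[T,f]$ is compact for all $f\in C_0(Z)$, and *locally compact* if $fT$ and $Tf$ are. Let $\mathfrak D(E)$ and $\mathfrak C(E)$ be the algebras of invariant operators with these respective properties. Put $Q(E)=\mathfrak D(E)/\mathfrak C(E)$.

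Fix a family of *entourages*, which are closed invariant subsets of $Z\times_XZ$ on which both projections are proper. We require that finite unions, inverses and composites of entourages lie in entourages. So must each compact set, and some neighbourhood of the diagonal. The sets $\{d\le R\}$ for an invariant proper metric are the basic example.

An operator $T$ is *supported* in a closed set $F\subset Z\times_XZ$ if $fTf'=0$ whenever $f,f'\in C_c(Z)$ and $\operatorname{supp}f\times_X\operatorname{supp}f'$ misses $F$. It is *properly supported* if both projections are proper on some such $F$, and *controlled* if $F$ can be taken to be an entourage. The Roe algebras
$$C^*=C^*_{\mathcal G}(Z;B)\ \subset\ D^*=D^*_{\mathcal G}(Z;B)$$
are the closures of the controlled operators in $\mathfrak C(E_B)$ and $\mathfrak D(E_B)$.

**The adiabatic sequence.** We call $Z$ a *family of manifolds* if it has charts $U\times\mathbb R^n$, with $U\subset X$ open, such that the transition maps and the action are fibrewise smooth with jointly continuous fibre derivatives. Averaging gives an invariant fibrewise Riemannian metric, and we use its volume measures. We write $TZ$ for the vertical tangent bundle and put $P=C_0(T^*Z)$.

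Let $A_Z$ be the C\*-algebra of the fibrewise tangent groupoid
$$\mathbb TZ=TZ\times\{0\}\ \sqcup\ (Z\times_XZ)\times(0,1)$$
of [C2, II.5]. Reparametrize $t\in[0,1)$ by $\tau\in(-\infty,+\infty]$, with $t=1/\tau$ for $\tau\ge2$. Put $A=A_Z\otimes\mathcal K(\mathcal H)\otimes B$. Then $A\subset C_b(\mathbb R,\mathcal K(E_B))$, its elements vanish at $-\infty$, and the symbol map gives an extension
$$0\to C_0(\mathbb R,\mathcal K(E_B))\to A\xrightarrow{\ \sigma\ }P\otimes\mathcal K(\mathcal H)\otimes B\to0. \tag{1}$$

The *coarse adiabatic algebra* $\mathcal A$ is the closure of the algebra of bounded, uniformly continuous functions $a:\mathbb R\to\mathfrak C(E_B)$ such that:

- all $a(\tau)$ are supported in one entourage;
- $\|a(\tau)\|\to0$ as $\tau\to-\infty$;
- $fa,af\in A$ for all $f\in C_0(Z)$.

Roe algebras of tangent groupoids were considered earlier in [TWY].

For a $\mathcal G\ltimes Z$-algebra $C$, let $N(C)$ be the algebra of invariant multipliers $y$ of $C\otimes\mathcal K(\mathcal H)$ with $C_0(Z)y\subset C\otimes\mathcal K(\mathcal H)$. Elements of $\mathcal A$ are multipliers of $A$, so $\sigma$ gives a map $\mathcal A\to N(P\otimes B)$. Let $\mathcal J$ be its kernel.

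### 1.3 New results

A *K-equivalence* is a homomorphism inducing isomorphisms on $K_0$ and $K_1$.

**Theorem A.** *Let $Z$ be a family of manifolds with a proper action of $\mathcal G$. Then $\sigma:\mathcal A\to N(P\otimes B)$ is onto, and $C_0(\mathbb R,C^*)\subset\mathcal J$ is a K-equivalence. Multiplication and translation on $L^2(\mathbb R,E_B)$ define a K-equivalence*
$$\iota:\mathcal A\rtimes\mathbb R\to D^*.$$
*Together with the Connes–Thom isomorphism, it gives an isomorphism of six-term exact sequences*
$$\begin{array}{ccccccc}
\to&K_*(C_0(\mathbb R)\otimes C^*)&\to&K_*(\mathcal A)&\to&K_*(N(P\otimes B))&\to\\
&\downarrow\cong&&\downarrow\cong&&\downarrow\cong\\
\to&K_{*+1}(C^*)&\to&K_{*+1}(D^*)&\to&K_{*+1}(D^*/C^*)&\to
\end{array}$$

For cocompact actions the top row is the usual adiabatic sequence.

**Theorem B.**

1. *If $Z/\mathcal G$ is compact, the top row in Theorem A is the K-theory sequence of the extension*
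$$0\to C_0(\mathbb R)\otimes\big((\mathcal K(L^2Z)\otimes B)\rtimes_r\mathcal G\big)\to(A_Z\otimes B)\rtimes_r\mathcal G\to(P\otimes B)\rtimes_r\mathcal G\to0 .$$
2. *Let $G$ be any Hausdorff Lie groupoid with compact base. The K-theory sequence of*
$$0\to C_0(0,1)\otimes C^*_r(G)\to C^*_r(G_{ad}^{[0,1)})\to C_0(\mathfrak A^*G)\to0$$
*is isomorphic, with a shift of degree, to the Higson–Roe sequence of the action of $G$ on itself. In particular,*
$$K_*\big(C^*_r(G_{ad}^{[0,1)})\big)\cong K_{*+1}\big(D^*_G(G)\big).$$

Zenobi's theorem is part 1 for a discrete group acting freely, with $B=\mathbb C$. In that case a Borel fundamental domain identifies $E_B$ with his module $L^2Z\otimes\ell^2$. For non-free actions the factor $L^2\mathcal G$ is needed. For example, if a finite group $\Gamma$ acts trivially on a closed manifold, omitting it gives $K_0(C^*)=\mathbb Z$ instead of $R(\Gamma)$.

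Theorem B gives the comparison asked for by Benameur and Roy. It covers proper cocompact actions of Lie groups and of discrete groups with torsion, and foliations of closed manifolds with Hausdorff holonomy groupoid. Theorem A also covers every complete connected Riemannian manifold.

The main analytic ingredient needs no smoothness.

**Theorem C (Paschke duality).** *For all $\mathcal G$, $Z$ and $B$ as in §1.2, the Paschke map*
$$\Pi:K_{*+1}(D^*/C^*)\to KK_*^{\mathcal G}(C_0(Z),B)$$
*is an isomorphism.*

We claim novelty for Theorem C only for non-étale groupoids. We do not treat non-Hausdorff groupoids, stratified spaces or $\varrho$-classes.

We use Le Gall's $KK^{\mathcal G}$ with its products, base change and forgetful functors [LG], [EM, §§2–3]. The Kasparov product is written $x\cdot y$, from left to right. We abbreviate $KK^{\mathcal G\ltimes Z}$ to $KK^Z$, and put $S=C^*(\mathbb R)\cong C_0(\mathbb R)$.

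## 2. Averaging

Take an open cover of $Z$. Since $Z/\mathcal G$ is paracompact, there are relatively compact open sets $O_i$, each inside a member of the cover, whose images form a locally finite cover of $Z/\mathcal G$. Normalizing suitable bump functions gives $0\le c_i\in C_c(O_i)$ with
$$\sum_i\int_{\mathcal G^{p(z)}} c_i(g^{-1}z)^2\,d\lambda(g)=1\qquad(z\in Z).$$

Say that $C_0(Z)$ *acts* on a $\mathcal G$-algebra $R$ if we are given a nondegenerate, equivariant, $C_0(X)$-linear homomorphism $C_0(Z)\to M(R)$. For $T\in M(R)$, write $g(T)\in M(R_{r(g)})$ for the translate of $T_{s(g)}$. For a bounded sequence $(T_i)$ in $M(R)$, set
$$\operatorname{Av}((T_i))_x=\sum_i\int_{\mathcal G^x}g(c_iT_ic_i)\,d\lambda(g).$$
We write $\operatorname{Av}(T)$ when all $T_i$ equal $T$. We repeatedly use the following two facts.

> $(*)$ For $f\in C_c(Z)$, the set of $(g,i)$ such that $gO_i$ meets $\operatorname{supp}f$ is relatively compact, by properness. The $\lambda$-integral of a compactly supported continuous section of $r^*R$ belongs to $R$.

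They show that $\operatorname{Av}((T_i))$ is an invariant multiplier of norm at most $\sup\|T_i\|$. If all $T_i$ lie in $R$, then its products with elements of $C_0(Z)$ lie in $R$.

**Lemma 2.1.** *Let $E$ be a module.*

1. *$\operatorname{Av}$ is a unital completely positive map on $\mathcal L(E)$, strictly continuous on bounded sets. Its values are properly supported, and controlled if the cover is fine enough.*
2. *$\operatorname{Av}$ preserves local compactness and pseudolocality.*
3. *Suppose that $T$ is pseudolocal and that $g\mapsto(g(T)-T)f(g)$ lies in $r^*\mathcal K(E)$ for all $f\in r^*C_0(Z)$, and likewise for $T^*$. Then $\operatorname{Av}(T)-T$ is locally compact.*
4. *$D^*\cap\mathfrak C(E_B)=C^*$ and $D^*/C^*=Q(E_B)$.*

*Proof.* The values of $\operatorname{Av}$ are supported in $\bigcup_i\mathcal G(\operatorname{supp}c_i\times_X\operatorname{supp}c_i)$. Strict continuity can be tested on $C_c(Z)\mathcal K(E)$, where it follows from $(*)$. Parts 2 and 3 follow from $(*)$ and the identities
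$$[g(c_iTc_i),f]=g\big(c_i[T,g^{-1}(f)]c_i\big),$$
$$g(c_iTc_i)-Tg(c_i)^2=g([c_i,T]c_i)+(g(T)-T)g(c_i)^2 .$$

By parts 1 and 3, $D^*\to Q(E_B)$ is onto. Let $T\in D^*\cap\mathfrak C(E_B)$, and let $T'\in\mathfrak D(E_B)$ be controlled and within $\epsilon$ of $T$. Then $(T'-\operatorname{Av}T')+\operatorname{Av}T$ is controlled, locally compact and within $2\epsilon$ of $T$. ∎

## 3. Paschke duality

### 3.1 Absorption

Call an invariant adjointable isometry $V$ between modules *admissible* if $fV-Vf$ is compact for all $f\in C_0(Z)$.

**Proposition 3.1.** *Every module $E$ has an admissible isometry into $E_B$.*

*Proof.* Fix a sequence $(f_m)$ in $C_c(Z)$ that is dense in $C_0(Z)$. We construct approximate intertwiners and glue them by Arveson's method [A].

*Step 1: approximate intertwiners.* Consider the closed set of $(z,z')\in Z\times_XZ$ with $|f_m(z)-f_m(z')|\ge2^{-n}$ for some $m\le n$. It misses the diagonal, and each of its points has a coordinate in a fixed compact set. By properness its saturation is closed. Choose the $c_i$ so that every $O_i\times_XO_i$ misses this saturation, and put
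$$h(z,z')=\sum_i\int c_i(g^{-1}z)\,c_i(g^{-1}z')\,d\lambda(g).$$
This function is continuous, invariant, properly supported and equal to $1$ on the diagonal. Hence
$$k_n(\cdot,z')=h(\cdot,z')/\|h(\cdot,z')\|_{L^2}$$
is an invariant continuous field of unit vectors in $p^*L^2Z$.

It defines an adjointable isometry $C_0(Z)\to p^*L^2Z$. Tensoring with $E$ over $C_0(Z)$ gives an invariant isometry $V_n:E\to L^2Z\otimes E$. Let $C_0(Z)$ act on the first factor of the target. Then $fV_n-V_nf$ comes from the kernel $(f(z)-f(z'))k_n(z,z')$. Therefore
$$\|f_mV_n-V_nf_m\|\le2^{-n}\qquad(m\le n).$$
Moreover, for each $f\in C_c(Z)$ there is $f'\in C_c(Z)$ with $fV_n=fV_nf'$.

*Step 2: gluing.* Averaging an increasing approximate unit of $\mathcal K(E)$ gives an increasing sequence of positive contractions $u_n\in\mathfrak C(E)$ converging strictly to $1$. For each $f$, the compact operators $[u_n,f]$ tend to $0$ strictly, hence weakly in the Banach space $\mathcal K(E)$.

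By Mazur's theorem we may replace the $u_n$ by convex combinations of successive blocks, so that $\|[u_n,f_m]\|$ is as small as we like for $m\le n$. Put $u_0=0$ and $d_n=(u_n-u_{n-1})^{1/2}\in\mathfrak C(E)$. Polynomial approximation of the square root lets us arrange $\|[d_n,f_m]\|\le2^{-n}$ for $m<n$.

Since $\sum d_n^2=1$ strictly, $V\xi=(V_nd_n\xi)_n$ is an invariant adjointable isometry $E\to L^2Z\otimes E^\infty$, where $E^\infty=E\otimes\ell^2$. The $n$-th component of $f_mV-Vf_m$ is
$$(f_mV_n-V_nf_m)d_n+V_n[f_m,d_n].$$
These operators are compact, and their norms are summable. So $V$ is admissible.

*Step 3: stabilization.* Kasparov's stabilization theorem gives an adjointable isometry $L:E^\infty\to\ell^2\otimes B$, which need not be invariant. With $c=(\sum c_i^2)^{1/2}$, define $V':L^2Z\otimes E^\infty\to E_B$ by
$$(V'\xi)(z,g)=c(g^{-1}z)\,g(L)\xi(z).$$
This is an invariant isometry commuting with $C_0(Z)$. Its adjoint is
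$$(V'^*\eta)(z)=\int c(g^{-1}z)\,g(L)^*\eta(z,g)\,d\lambda(g).$$
Thus $V'V$ is admissible. ∎

### 3.2 Proof of Theorem C

For a module $E$, the Paschke map $\Pi_E$ on $K_*(Q(E))$ sends a projection $e$ to the odd cycle given by a lift of $2e-1$. It sends a unitary to the even cycle given by a lift of that unitary. By Lemma 2.1(4), $\Pi=\Pi_{E_B}$ is defined on $K_*(D^*/C^*)$.

**A candidate inverse.** An admissible $V:E\to E_B$ gives
$$\nu_E=(\operatorname{Ad}V)_*:K_*(Q(E))\to K_*(Q(E_B)).$$
This does not depend on $V$, because $V_2V_1^*\in\mathfrak D(E_B)$ conjugates $\operatorname{Ad}V_1$ to $\operatorname{Ad}V_2$. The same argument, applied to the two embeddings of $E$ in $E\oplus E_B$, gives $\Pi\nu_E=\Pi_E$.

Let $\mathfrak D_0(E)$ be the algebra of invariant operators commuting exactly with $C_0(Z)$. The Eilenberg swindle gives $K_*(\mathfrak D_0(E^\infty))=0$. Hence $\nu_E$ kills all classes coming from $\mathfrak D_0(E)$.

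Let $(E,F)$ be an equivariant Kasparov cycle with nondegenerate representation. By Lemma 2.1(3), $F$ determines a self-adjoint unitary in $Q(E)$. Define $\chi(E,F)\in K_*(Q(E_B))$ as follows.

- In the odd case, put $\chi(E,F)=\nu_E[(1+F)/2]$.
- In the even case, choose a module $E_1$ and an isomorphism of modules $w:E^-\oplus E_1\to E^+\oplus E_1$; for example, take $E_1=E^\infty$. Put $\chi(E,F)=\nu_{E^+\oplus E_1}[w(F^+\oplus1)]$.

In the even case, two choices differ after stabilization by a unitary in $\mathfrak D_0$, so they give the same class.

The invariant $\chi$ is additive. It is unchanged by isomorphisms, locally compact perturbations and norm-continuous homotopies of $F$. It vanishes if $F$ is a self-adjoint unitary in $\mathfrak D_0(E)$. By construction, $\Pi\chi(E,F)=[E,F]$, and $\chi$ sends the cycle defining $\Pi(x)$ to $x$. It remains to show that $\chi$ descends to $KK^{\mathcal G}$.

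Taking a Kasparov product with $1_{C_0(Z)}$ makes the representation of any cycle or homotopy nondegenerate. If the representation was already nondegenerate, the connection condition says that the operator changes by a locally compact one. So we need only consider nondegenerate homotopies.

Apply the construction of $\chi$ to the coefficient algebra $B[0,1]$. It commutes with evaluations, so it suffices to prove
$$\mathrm{ev}_{0*}=\mathrm{ev}_{1*}:K_*(Q(E_B[0,1]))\to K_*(Q(E_B)). \tag{2}$$

**Proof of (2).** We adapt the argument of Kasparov and Skandalis [Sk]. Represent a class by a cycle $(E[0,1],F)$, with constant grading in the even case. By averaging, we may take $F$ invariant, self-adjoint and properly supported. We must show $\chi(E,F_0)=\chi(E,F_1)$.

In ordinary $KK(C[0,1],\mathbb C)$, homotopy agrees with operator homotopy modulo degenerate cycles [Bl, 18.5.3]. Hence there is a norm-continuous path of even Fredholm modules $(H,\rho,Y_t)$ over $C[0,1]$ with the following properties. The representation $\rho$ is unital, $Y_t=Y_t^*$, and for $i=0,1$ the module $(H,\rho,Y_i)$ is the sum of $(\mathbb C,\mathrm{ev}_i,0)$ and a degenerate module. Let $\varepsilon$ be the grading of $H$.

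Put $E'=E\otimes H$, with the product grading in the even case, and $J=\mathcal K(E')$. Let $\rho_*:\mathcal L(E[0,1])\to\mathcal L(E')$ extend $\mathrm{id}\otimes\rho$. Regard operators on $H$ as operators on $E'$, and set
$$F'=\varepsilon\rho_*(F),\qquad \Lambda_t=F'Y_t+Y_tF'=\varepsilon[\rho_*(F),Y_t].$$
Define
$$A_1=\mathcal K(E)\otimes C^*\big(\rho(C[0,1]),\varepsilon,(Y_t)_t,\mathcal K(H)\big),\qquad A_2=C^*\big((\Lambda_t)_t,\,1\otimes\mathcal K(H)\big).$$
For $k\in\mathcal K(E)$ we have $(k\otimes1)\Lambda_t=\varepsilon[\rho_*(kF),Y_t]\in J$. So $A_1A_2\subset J$.

Let $\Delta$ be spanned by $C_0(Z)$, $F'$, the $Y_t$ and, in the even case, the grading. Its elements multiply $A_1$. The non-equivariant Kasparov technical theorem [Bl, 12.4.2] therefore gives $0\le M_0\le1$ with
$$M_0A_1\subset J,\qquad(1-M_0)A_2\subset J,\qquad[M_0,\Delta]\subset J.$$

Put $M=\operatorname{Av}(M_0)\in\mathfrak D(E')$. Since $A_1$ is a $\mathcal G$-algebra, $(*)$ gives $MA_1\subset J$. Write $\sim$ for equality modulo locally compact operators. These form an ideal in the C\*-algebra generated by the properly supported operators. Each operator $T$ in the following list is invariant and properly supported, so $(*)$ applies.

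- If $T$ is $F'$, $Y_t$ or the grading, then $[c_i,T]\in A_1$. Thus $[c_iM_0c_i,T]\in J$, and so $[M,T]\sim0$.
- If $T=\Lambda_t$ or $T\in1\otimes\mathcal K(H)$, then $c_i(1-M_0)c_iT\in J$. So $(1-M)T\sim0$.

Also, $[F',f]$ and $(F'^2-1)f$ lie in $A_1$ for $f\in C_0(Z)$. Consequently
$$G_t=M^{1/2}F'+(1-M)^{1/2}Y_t$$
is a norm-continuous path in $\mathfrak D(E')$ with $G_t^*\sim G_t$ and $G_t^2\sim1$. In the even case it is odd modulo $\sim$. Hence $\chi(E',G_0)=\chi(E',G_1)$.

Let $q_i$ be the projection of $H$ onto the summand $(\mathbb C,\mathrm{ev}_i,0)$. Since $(1-M)q_i\sim0$, the cycle $G_i$ splits along $q_i$ modulo $\sim$. On $q_iE'=E$ it is $F_i$. On the complement, $Y_i$ is a self-adjoint unitary in $\mathfrak D_0$ that anticommutes exactly with $F'$. There
$$(sM)^{1/2}F'+(1-sM)^{1/2}Y_i,\qquad 0\le s\le1,$$
is a path of cycles from $Y_i$ to $G_i$. Thus $\chi(E',G_i)=\chi(E,F_i)$. This proves (2) and Theorem C. ∎

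### 3.3 Two consequences

**Lemma 3.2.** *Let $C$ be a separable $\mathcal G\ltimes Z$-algebra. The natural maps*
$$Q(E_B)\otimes C(\mathbb S^1)\to Q(E_{B\otimes C(\mathbb S^1)}),\qquad N(C)\otimes C(\mathbb S^1)\to N(C\otimes C(\mathbb S^1))$$
*are K-equivalences.*

*Proof.* By Theorem C and homotopy invariance, $Q(E_B)[0,1]\to Q(E_B[0,1])$ is a K-equivalence. Both algebras map onto $Q(E_B)^2$ by evaluation at the endpoints. So the map between the kernels is a K-equivalence too.

The two circle algebras are the preimages of the diagonal of $Q(E_B)^2$. Indeed, if $T_0-T_1$ is locally compact, then $T_t+t(T_0-T_1)$ is a loop with the same class as $T$. The five lemma gives the first assertion.

Now let $\mathcal G\ltimes Z$ act on its own unit space $Z$, with coefficients $C$. The standard module is $E_C=\mathcal H\otimes C$. We have $\mathfrak C(E_C)=N(C)$, and $\mathfrak D(E_C)=\mathfrak D_0(E_C)$ has zero K-theory. So the second assertion follows from the first, by the five lemma. ∎

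Let $S'$ be a separable commutative C\*-algebra. For a separable subalgebra $I\subset M_k(N(C)\otimes S')$, multiplication is a homomorphism
$$m_I:I\otimes C_0(Z)\to M_k\big(C\otimes\mathcal K(\mathcal H)\otimes S'\big).$$
Using Morita equivalence, the rule $x\mapsto (x\otimes1)\cdot[m_I]$ for $x\in K_0(I)$ defines a map
$$\kappa:K_0(N(C)\otimes S')\to KK_0^Z(C_0(Z),C\otimes S'),$$
which is natural in $S'$.

**Lemma 3.3.** *The map $\kappa$ is bijective for $S'=\mathbb C$ and for $S'=S$.*

*Proof.* Take $S'=\mathbb C$. Then $\kappa([e]-[e_0])$ is the cycle $e_0e:eE_C^k\to e_0E_C^k$. The boundary map $\delta:K_1(Q(E_C))\to K_0(N(C))$ is bijective because $K_*(\mathfrak D(E_C))=0$.

We have $\delta[u]=[we_0w^*]-[e_0]$, where $w$ is a unitary lift of $\operatorname{diag}(u,u^*)$ and $e_0=\operatorname{diag}(1,0)$. Thus $\kappa\delta[u]$ is the cycle given by $e_0we_0$, which lifts $u$. So $\kappa\delta=\Pi$, and Theorem C applies.

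Lemma 3.2 then gives the case $S'=C(\mathbb S^1)$. Split exactness gives $S'=S$. ∎

## 4. The tangent groupoid and Poincaré duality

From now on $Z$ is a family of manifolds.

### 4.1 The Dirac class

Modulo $C_0(\mathbb R,\mathcal K(L^2Z))$, the algebra $A_Z$ is densely spanned by families which, in a chart and for large $\tau$, have kernel $\tau^nk(x,z,\tau(z-z'))$ with $k$ continuous and compactly supported. Replacing $\tau$ by $\tau+s$ replaces $k(x,z,v)$ by
$$(1+s/\tau)^n\,k(x,z,(1+s/\tau)v).$$
By Schur's test, $\|a(\tau+s)-a(\tau)\|\to0$ as $\tau\to\infty$, uniformly for bounded $s$. So $\alpha_s(a)(\tau)=a(\tau+s)$ is a continuous action of $\mathbb R$ on $A_Z$ and on $A$, and it is **trivial on symbols**.

Zenobi uses the dilation action of [DS1] instead. Our choice is modelled on the passage from asymptotic morphisms to extensions in [MT]. Its triviality on symbols is what lets us avoid bounded geometry in Lemma 5.1.

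Taking crossed products gives an extension of $\mathcal G$-algebras
$$0\to\mathcal K(L^2Z\otimes L^2\mathbb R)\to A_Z\rtimes\mathbb R\to P\otimes S\to0. \tag{3}$$

Call an extension *semisplit* if it has an equivariant, $C_0(X)$-linear, completely positive contractive section. Stinespring dilation then gives it a class in $KK_1^{\mathcal G}$. This class is independent of the section. It is compatible with morphisms of extensions, base change and tensor products.

**Lemma 4.1.** *Let $R\to C$ be a surjection of separable $\mathcal G$-algebras, compatible with actions of $C_0(Z)$. Suppose that $C$ is a $\mathcal G\ltimes Z$-algebra whose restriction to each chart $U\times\mathbb R^n$ has the form $C_0(U)\otimes F$ with $F$ nuclear. Then the extension is semisplit.*

*Proof.* Choose each $O_i$ inside a chart, over which $C$ is $C_0(U_i)\otimes F_i$. Choose $[0,1]$-valued functions $\psi_i\in C_c(O_i)$ and $h_i\in C_c(U_i)$ equal to $1$ on $\operatorname{supp}c_i$ and on $p(\operatorname{supp}c_i)$ respectively.

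By the Choi–Effros theorem, $y\mapsto h_i\otimes y$ has a completely positive contractive lift $l_i:F_i\to R$. Define $t_i:C\to R$ as multiplication by $\psi_i$ followed by $h\otimes y\mapsto h\,l_i(y)$. This map is completely positive, contractive and $C_0(X)$-linear, and it lifts multiplication by $h_i\psi_i$. By $(*)$,
$$a\mapsto\sum_i\int g\big(c_i\,t_i(g^{-1}(a))\,c_i\big)\,d\lambda(g)$$
takes values in $R$. It is the required section. ∎

So (3) has a class $\partial_Z\in KK_1^{\mathcal G}(P\otimes S,C_0(X))$. Let $D_Z\in KK_0^{\mathcal G}(P,C_0(X))$ correspond to it under Bott periodicity.

If we use half-densities, (3) does not depend on the metric. It is natural for base change, associated bundles and inclusions of invariant open subfamilies. Hence so is $D_Z$.

### 4.2 Duality

Emerson and Meyer [EM] proved the next statement for the Dolbeault class. We need it for $D_Z$, so we carry out the rotation argument of [K, EM] for this class.

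**Proposition 4.2.** *Forgetting the $Z$-structure and multiplying by $D_Z\otimes1_B$ gives an isomorphism*
$$\Phi:KK^Z_*(C_0(Z),P\otimes B)\to KK_*^{\mathcal G}(C_0(Z),B).$$

*Proof.* For an open embedding $j$, let $[j]$ be the class of extension by zero. On fibre products, the $Z$-structure comes from the first factor.

*The local class.* We have
$$A_{\mathbb R^n}=C_0(\mathbb R^n\times[0,1))\rtimes\mathbb R^n,\qquad v\cdot(z,t)=(z+tv,t).$$
For any separable $\mathbb R^n\rtimes O(n)$-algebra $C$, the equivariant Connes–Thom isomorphism states
$$K_*^{O(n)}(C\rtimes\mathbb R^n)\cong K_*^{O(n)}(C\otimes C_0(\mathbb R^n)).$$
This is the Baum–Connes isomorphism with coefficients for the amenable group $\mathbb R^n\rtimes O(n)$; see [K, §5] and [HK].

Since $C_0(\mathbb R^n\times[0,1))$ is $O(n)$-equivariantly contractible, $K_*^{O(n)}(A_{\mathbb R^n})=0$. By the Green–Julg and Connes–Thom isomorphisms, the same holds for $A_{\mathbb R^n}\rtimes\mathbb R$. So the $O(n)$-equivariant boundary map of (3) for $\mathbb R^n$ is bijective. The open unit ball $\mathbb B$ is equivariantly diffeomorphic to $\mathbb R^n$. Hence there is
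$$\beta_n\in K_0^{O(n)}(C_0(T^*\mathbb B))\quad\text{with}\quad\beta_n\cdot D_{\mathbb B}=1.$$

*Globalization.* The fibrewise injectivity radius is invariant and locally bounded below. Thus $(z,v)\mapsto(z,\exp_zv)$ is a fibrewise diffeomorphism from an invariant neighbourhood of the zero section onto an open set.

Choose an invariant continuous function $\epsilon>0$ so small that the geodesic flow for times in $[-1,1]$ is defined on
$$\Omega=\{(z,v)\in TZ:|v|<\epsilon(z)\}$$
and keeps it in this neighbourhood. Then
$$(z,v)\mapsto\big(\exp_z(-sv),\exp_z((1-s)v)\big),\qquad0\le s\le1,$$
is an isotopy of open embeddings $\Omega\to Z\times_XZ$.

Let $W=\Omega\times_ZT^*Z$, the vertical cotangent bundle of $\Omega\to Z$. The family $\Omega\to Z$ is associated to the orthonormal frame bundle, with fibre $\mathbb B$. So $\beta_n$ induces $\beta\in KK_0^Z(C_0(Z),C_0(W))$ with $\beta\cdot D_\Omega=1$.

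Put
$$\operatorname{Exp}(z,v,\xi)=\big(\exp_zv,((d_v\exp_z)^*)^{-1}\xi\big)\in T^*Z.$$
Define open embeddings $j:W\to Z\times_XT^*Z$ and $k:W\to T^*Z\times_XZ$ by
$$j(z,v,\xi)=(z,\operatorname{Exp}(z,v,\xi)),\qquad k(z,v,\xi)=((z,\xi),\exp_z(-v)).$$
Let $\Theta=\beta\cdot[j]$ and $\widetilde\Theta=\beta\cdot[k]$. We prove three identities.

**(i)** *$\Theta\cdot(1_{C_0(Z)}\otimes D_Z)=1$ in $KK^Z$.*

By naturality, $[j]\cdot p^*D_Z=D_\Omega$. Now use $\beta\cdot D_\Omega=1$.

**(ii)** *$\widetilde\Theta\cdot\mathrm{flip}=\Theta$ in $KK^{\mathcal G}$.*

The equivariant open embeddings
$$(z,v,\xi)\mapsto\big(\exp_z(-sv),\operatorname{Exp}(z,(1-s)v,\xi)\big)$$
form an isotopy from $j$ to $\mathrm{flip}\circ k$.

**(iii)** *For $y\in KK_*^Z(C_0(Z),P\otimes B)$, we have $\widetilde\Theta\cdot(1_P\otimes y)=y\otimes_Z\Theta$ in $KK_*^Z(C_0(Z),P\otimes P\otimes B)$.*

The class $1_P\otimes y$ comes from the pull-back of $y$ along the second projection $T^*Z\times_XZ\to Z$. Its restriction to the open set $k(W)$ is $\phi_1^*y$, where $\phi_s(z,v,\xi)=\exp_z(-sv)$.

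Identify $W\times_ZT^*Z$ with $\phi_s^*T^*Z$ by $\eta\mapsto\operatorname{Exp}(z,-sv,\eta)$. Pulling $y$ back to $W\times[0,1]$ gives a homotopy from $\phi_1^*y$ to $\phi_0^*y=1_{C_0(W)}\otimes_Zy$. So the left side of (iii) is $(\beta\otimes_Zy)\cdot[l]$, where
$$l(z,v,\xi,\eta)=\big((z,\xi),\operatorname{Exp}(z,-v,\eta)\big).$$
The right side is $(\beta\otimes_Zy)\cdot[l\circ\omega]$, where $\omega(z,v,\xi,\eta)=(z,-v,\eta,\xi)$.

Identify $\Omega$ with $TZ$ radially, and $T^*Z$ with $TZ$ by the metric. Then $\omega$ acts on $TZ\otimes\mathbb R^3$ by an element of $SO(3)$. It is therefore equivariantly isotopic to the identity over $Z$. This proves (iii).

Now define $\Psi(x)=\widetilde\Theta\cdot(1_P\otimes x)$. By commutativity of the exterior product, (ii) and (i),
$$\Phi\Psi(x)=\widetilde\Theta\cdot(D_Z\otimes1_{C_0(Z)})\cdot x=x.$$
By (iii) and (i),
$$\Psi\Phi(y)=(y\otimes_Z\Theta)\cdot(1_P\otimes D_Z\otimes1_B)=y.\qquad∎$$

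## 5. Proof of Theorem A

Write $N=N(P\otimes B)$. By uniform continuity, $\alpha$ is a continuous action on $\mathcal A$. It satisfies $\sigma\alpha_s=\sigma$.

**Lemma 5.1.** *The map $\sigma:\mathcal A\to N$ is onto, and $C_0(\mathbb R,C^*)\subset\mathcal J$ is a K-equivalence.*

*Proof.* Let $y\in N$. Take $c_i$ subordinate to a fine cover, and $[0,1]$-valued $h_i\in C_c(Z)$ equal to $1$ on $\operatorname{supp}c_i$. By (1), $h_iy$ has a lift $a_i\in A$ with $\|a_i\|\le\|y\|$ and $a_i(\tau)=0$ for $\tau\le0$.

Then $a=\operatorname{Av}((a_i))$ has symbol $y$. It satisfies all the conditions defining $\mathcal A$, except possibly uniform continuity. For a probability density $\phi\in C_c^\infty(\mathbb R)$, the strictly convergent integral $\int\phi(s)\alpha_s(a)\,ds$ keeps these properties and is Lipschitz in $\tau$. Its symbol is still $y$. Thus $y$ has a controlled lift in $\mathcal A$ of norm at most $\|y\|$.

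It follows that controlled elements are dense in $\mathcal J$: from a controlled approximation, subtract such a lift of its symbol.

Restriction to $[0,\infty)$ therefore gives an extension
$$0\to C_0((-\infty,0),C^*)\to\mathcal J\to\mathcal J_+\to0.$$
Here $\mathcal J_+$ is the closure of the bounded, uniformly continuous functions $a:[0,\infty)\to\mathfrak C(E_B)$ that are supported in one entourage and satisfy $\|fa(\tau)\|+\|a(\tau)f\|\to0$ for each $f\in C_0(Z)$.

It suffices to show $K_*(\mathcal J_+)=0$. We use a swindle as in [WY, §6.4]. Choose isometries $w_0,w_1,\dots$ of $\ell^2$ with $\sum w_mw_m^*=1$, and put
$$\theta(a)(\tau)=\sum_{m\ge0}w_m\,a(\tau+m)\,w_m^*.$$
The vanishing condition makes each $\theta(a)(\tau)$ locally compact. Support, uniform continuity and the vanishing condition are preserved. So $\theta$ is an endomorphism of $\mathcal J_+$.

With $w=\sum w_{m+1}w_m^*$, it is the orthogonal sum of $\operatorname{Ad}w_0$ and $\operatorname{Ad}w\circ\theta\circ\alpha_1$. Conjugation by an isometric multiplier is the identity on K-theory, and $\alpha_1$ is homotopic to the identity. Hence $\theta_*=\mathrm{id}+\theta_*$, and $K_*(\mathcal J_+)=0$. ∎

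**The map $\iota$.** Let $\widehat E=E_B\otimes L^2\mathbb R$. We identify it with $E_B$ by a unitary $\ell^2\otimes L^2\mathbb R\cong\ell^2$. Multiplication and translation form a covariant representation, giving $\iota:\mathcal A\rtimes\mathbb R\to\mathcal L(\widehat E)$.

The products $a\phi$, with $a$ controlled and $\phi\in S$, span a dense subspace. Each $\iota(a\phi)$ is invariant and controlled. Symbols commute with $C_0(Z)$, so $[f,a]\in C_0(\mathbb R,\mathcal K(E_B))$. Therefore $[f,\iota(a\phi)]=[f,a]\phi$ is compact. Likewise, $\iota(a\phi)$ is locally compact if $a\in\mathcal J$. We obtain a morphism of extensions
$$\begin{array}{ccccccccc}
0&\to&\mathcal J\rtimes\mathbb R&\to&\mathcal A\rtimes\mathbb R&\to&N\otimes S&\to&0\\
&&\downarrow\iota_0&&\downarrow\iota&&\downarrow\bar\iota\\
0&\to&C^*&\to&D^*&\to&Q(\widehat E)&\to&0.
\end{array}$$

**The map $\iota_0$ is a K-equivalence.** By Lemma 5.1 and the Connes–Thom isomorphism, we may restrict it to
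$$C_0(\mathbb R,C^*)\rtimes\mathbb R=C^*\otimes\mathcal K(L^2\mathbb R).$$
On a rank-one corner, this restriction is conjugation by an isometry of $\ell^2$. That isometry is a multiplier of $C^*$, which proves the claim.

**The map $\bar\iota$ is a K-equivalence.** We first show that
$$\Pi\,\bar\iota_*(x)=\kappa(x)\cdot(\partial_Z\otimes1_B)\qquad\text{for }x\in K_0(N\otimes S). \tag{4}$$

Write $x=[e]-[e_0]$, where $e\in M_k((N\otimes S)^+)$ is a projection with scalar part $e_0$. Then $x$ comes from $K_0(I)$, where
$$I=C^*(e,e_0)\cap M_k(N\otimes S).$$
The algebra $I$ is separable and nuclear, because two projections generate a type I algebra.

Tensor (3) with $M_k(\mathcal K(\mathcal H)\otimes B)$. Enlarge the middle algebra and the quotient to their semidirect sums with $C_0(Z)$, which acts on both by multipliers. The map $m_I$ extends to a homomorphism from $I^+\otimes C_0(Z)$ to the enlarged quotient. Pulling back gives an extension of $I^+\otimes C_0(Z)$ by $\mathcal K(\widehat E^k)$.

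Since $f\iota(a\phi)=(fa)\phi$ and $fa\in A$ has symbol $f\sigma(a)$, the Busby map of this extension is
$$y\otimes f\mapsto f\,\bar\iota^+(y),$$
where $\bar\iota^+:I^+\to Q(\widehat E^k)$ is the unital extension of $\bar\iota$. By Lemma 4.1, the extension is semisplit. Let $\zeta\in KK_1^{\mathcal G}(I^+\otimes C_0(Z),B)$ be its class. We compute $(x\otimes1)\cdot\zeta$ in two ways.

- By naturality, $\zeta$ restricts on $I\otimes C_0(Z)$ to $[m_I]\cdot(\partial_Z\otimes1_B)$. So $(x\otimes1)\cdot\zeta$ is the right side of (4).
- For a projection $q$ over $I^+$, the product $([q]\otimes1)\cdot\zeta$ is the class of the extension with Busby map $f\mapsto f\bar\iota^+(q)$. Under the usual correspondence between extensions and odd cycles, this is the cycle $2\bar\iota^+(q)-1$. Taking differences, $(x\otimes1)\cdot\zeta$ is the left side of (4).

This proves (4). By Theorem C, Lemma 3.3 and Proposition 4.2, $\bar\iota$ is an isomorphism on $K_0$, for every $B$.

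Apply this to $B\otimes C(\mathbb S^1)$. The K-equivalences of Lemma 3.2 commute with $\bar\iota$, so $\bar\iota\otimes\mathrm{id}_{C(\mathbb S^1)}$ is an isomorphism on $K_0$. Hence $\bar\iota$ is an isomorphism on $K_1$ too.

**Conclusion.** By the five lemma, $\iota$ is a K-equivalence. The Connes–Thom isomorphism [C1, FS] identifies the six-term sequence of $0\to\mathcal J\to\mathcal A\to N\to0$, with a shift of degree, with that of its crossed product by $\mathbb R$. Together with Lemma 5.1, this proves Theorem A. ∎

## 6. Proof of Theorem B

**Part 1.** The argument follows Roe's identification of equivariant Roe algebras with group algebras [R]. Since $Z/\mathcal G$ is compact, there is $0\le c\in C_c(Z)$ with $\int g(c)^2d\lambda(g)=1$. Also, invariant properly supported operators are controlled.

Let $C_0(Z)$ act on a $\mathcal G$-algebra $R$, and put $R'=R\otimes\mathcal K(\mathcal H)$. Let $\operatorname{Fix}(R)$ be the closure of the invariant, properly supported $T\in M(R')$ with $fT,Tf\in R'$ for all $f\in C_0(Z)$. These $T$ are exactly the multipliers
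$$T=\int g(hKh)\,d\lambda(g),\qquad 0\le h\in C_c(Z),\quad K\in R'. \tag{5}$$
Indeed, given $T$, take $K=c^2T$ and $h$ equal to $1$ on a large compact set. The converse follows as in $(*)$. For fixed $h$, (5) is a bounded linear function of $K$.

We claim that
$$\operatorname{Fix}(R)=(R\rtimes_r\mathcal G)\otimes\mathcal K(\ell^2). \tag{6}$$
In the regular representation on $L^2\mathcal G\otimes R$, a section $\varphi\in C_c(\mathcal G,r^*R)$ acts by the invariant kernel
$$(g,g')\mapsto g\big(\varphi(g^{-1}g')\big).$$
Sections of the form $h\varphi h$, with pointwise products and $h\in C_c(Z)$, are dense. Their operators are properly supported. By properness of the action, their kernels become compactly supported after multiplication by any $f\in C_c(Z)$. This gives the inclusion $\supset$ in (6).

Conversely, approximate $K$ in (5) by finite matrices of compactly supported continuous kernels. For such $K$, (5) is the regular representation of the compactly supported continuous section
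$$\varphi(g')=\int g\big((hKh)(g^{-1},g^{-1}g')\big)\,d\lambda(g).$$
This proves (6).

By definition,
$$\operatorname{Fix}(\mathcal K(L^2Z)\otimes B)=C^*,\qquad\operatorname{Fix}(P\otimes B)=N,\qquad\mathcal A\subset\operatorname{Fix}(A_Z\otimes B).$$
The last inclusion is an equality. Every $K\in A$ is uniformly continuous and vanishes at $-\infty$, and (5) inherits both properties.

If $T\in\mathcal J$ is controlled, then $K=c^2T$ lies in $C_0(\mathbb R,\mathcal K(E_B))$. So (5) gives $\mathcal J=C_0(\mathbb R,C^*)$.

The identifications (6) commute with the symbol maps. Thus $0\to\mathcal J\to\mathcal A\to N\to0$ is the sequence in part 1 tensored with $\mathcal K(\ell^2)$. In particular, that sequence is exact.

**Part 2.** Take $\mathcal G=G$, $B=C(X)$ and $Z=G$, with $p=r$ and the left translation action. This action is free and proper, and the source map identifies $Z/G$ with the compact space $X$.

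Comparing regular representations gives $A_Z\rtimes_rG=C_r^*(\mathbb TZ\rtimes G)$. The map $(g,g')\mapsto g^{-1}g'$, together with its normal derivative at $t=0$, identifies $\mathbb TZ/G$ with $G_{ad}^{[0,1)}$. Hence $\mathbb TZ\rtimes G$ is the pull-back of $G_{ad}^{[0,1)}$ along the surjective submersion
$$s\times\mathrm{id}:G\times[0,1)\to X\times[0,1).$$
The two groupoids are therefore equivalent, compatibly with restriction to $t=0$ and to $t>0$. Equivalent groupoids have Morita equivalent reduced C\*-algebras [SW], and here the equivalence matches the ideals over $t>0$. So the two six-term sequences are isomorphic. Part 1 and Theorem A finish the proof. ∎
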